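\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bP}{{\mathbf P}}
\newcommand{\V}{{\mathbb V}}
\newcommand{\W}{{\mathbb W}}
\newcommand{\sE}{{\mathcal E}}
\newcommand{\sF}{{\mathcal F}}
\newcommand{\sL}{{\mathcal L}}
\newcommand{\sM}{{\mathcal M}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sT}{{\mathcal T}}
\newcommand{\Pic}{\operatorname{Pic}}

\begin{document}

\title[Restriction of homogeneous bundles]{Restriction of homogeneous bundles to quadrics and cubics via plane sections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14J60, 14L30}

\begin{abstract}
We give a short elementary proof of a theorem of Mehta and Trivedi: the bundle on $\bP^n_k$ attached to an irreducible representation of $GL(n)$ is strongly semistable on every smooth quadric and every smooth cubic. The proof averages one inequality over plane sections and needs no hypothesis on the characteristic. Its equality case shows that the restriction is strongly stable when $n\geq 3$.
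\end{abstract}
\maketitle

\section{Introduction}

This paper is about the behaviour of irreducible homogeneous bundles on projective space under restriction to hypersurfaces of degree two and three.

\begin{notation}\label{n1}
Let $k$ be an algebraically closed field of any characteristic, and let $n\geq 2$. We write $\bP^n_k=G/P$, where $G=SL(n+1)$ and $P$ is the stabilizer of the first coordinate line in $k^{n+1}$. Taking the lower right block gives a homomorphism $P\to GL(n)$. A representation $\tau:GL(n)\to GL(W)$, always rational and finite dimensional, therefore defines a homogeneous bundle $\W_\tau=G\times^PW$. The standard representation gives
$$\V=\sO^{n+1}_{\bP^n_k}/\sO_{\bP^n_k}(-1)=\sT_{\bP^n_k}(-1).$$
Degrees and slopes on a hypersurface $X$ are taken with respect to $\sO_X(1)$. A bundle is \emph{strongly (semi)stable} if it is slope (semi)stable and, in positive characteristic, so are all its iterated Frobenius pull backs.
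\end{notation}

Our purpose is to prove the following.

\begin{thm}\label{main}
Let $\tau:GL(n)\to GL(W)$ be irreducible, and let $X\subset\bP^n_k$ be a smooth hypersurface of degree $2$ or $3$. Then
\begin{enumerate}
\item $\W_\tau|_X$ is strongly semistable, and
\item $\W_\tau|_X$ is strongly stable if $n\geq 3$.
\end{enumerate}
\end{thm}

Part (1) is the main theorem of Mehta and Trivedi \cite{MT}, who assume that the characteristic does not divide $\deg X$. For quadrics, part (2) answers the first question in the closing remark of the arXiv version of \cite{MT}. As in that paper, semistability on general hypersurfaces of every degree $\geq 2$ follows (Corollary~\ref{generic}).

The proof in \cite{MT} first treats the tangent bundles of $\bP^n_k$ and of $X$. For quadrics it classifies homogeneous subbundles. For cubics it uses Bott vanishing, the Lefschetz theorem for Picard groups and a stability theorem on canonical curves. It then reaches Frobenius pull backs and arbitrary $\tau$ through the theorems of Mehta--Ramanathan \cite{MR1} and Ramanan--Ramanathan \cite{RR}, highest weight theory and lifting to characteristic zero. None of these steps is needed here. Apart from basic facts on bundles and representations, the proof of Theorem~\ref{main} uses only Bertini's theorem, the Lie--Kolchin theorem, and the fact that doubling on an elliptic curve has degree $4$.

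On $\bP^n_k$ itself, and more generally on $G/P$, the (semi)stability of irreducible homogeneous bundles is the subject of \cite{R}, \cite{U}, \cite{MR1} and \cite{B}. Over $\mathbb C$, Biswas, Chaput and Mourougane \cite{BCM} showed that the cotangent bundle of $\bP^n$ is stable on every smooth nonlinear hypersurface other than a conic. For its restriction to elliptic curves in any characteristic, see Brenner and Hein \cite{BH}. Langer \cite{L} proved a restriction theorem for strong semistability on generic hypersurfaces of large degree.

Two ideas used below are old. Studying a subsheaf through the weights of its Pl\"ucker vector goes back to Bogomolov \cite{Bo} and to \cite{RR}. Testing a bundle on a family of curves where its splitting is known is familiar from the Grauert--M\"ulich theorem; see \cite{V} for conics. What we add is that the $\binom n2$ coordinate planes through one general point of $X$ already give the sharp bound, for all representations at once.

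Section~2 fixes our conventions on associated bundles. Section~3 treats plane conics and cubics by an explicit construction. In Section~4 we average over plane sections and deduce the theorem.

\section{Some general facts about associated bundles}

Let $\sE$ be a vector bundle of rank $n$ and $W$ a $GL(n)$-module. We denote by $W(\sE)$ the bundle obtained by applying the representation to the transition matrices of $\sE$. Thus $\W_\tau=W(\V)$. The construction commutes with pull backs, and with direct sums and exterior powers of modules. A basis of the fibre $\sE_x$ identifies $W(\sE)_x$ with $W$.

\subsection{Slopes}
We say that $W$ has \emph{degree} $m$ if every scalar matrix $t\cdot{\rm Id}$ acts as $t^m$. Equivalently, every weight $\nu=(\nu_1,\ldots,\nu_n)$ of the diagonal torus on $W$ satisfies $\sum\nu_i=m$. By Schur's lemma an irreducible module has a degree.

If $W$ has degree $m$, then $\wedge^rW$ has degree $rm$. In particular the top exterior power of $W$ is the character $\det^{m\dim W/n}$. Since $\det\V=\sO(1)$, on a smooth hypersurface $X$ of degree $d$ we get
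\begin{equation}\label{slope}
\mu(W(\V)|_X)=md/n.
\end{equation}

\subsection{Frobenius pull backs}\label{frob}
Suppose that ${\rm char}~k=p>0$, and fix a basis of $W$. Raising the entries of $\tau(g)$ to the $p$-th power defines a representation $\tau'$ of $GL(n)$. The Frobenius pull back $F^*$ does the same to transition matrices, so
$$F^*(\W_\tau|_X)=\W_{\tau'}|_X.$$
The coordinatewise $p$-th power map is a semilinear bijection of $W$ which matches the $\tau$-invariant subspaces with the $\tau'$-invariant ones. Hence $\tau'$ is irreducible if $\tau$ is. So it suffices to prove Theorem~\ref{main}, for all irreducible $\tau$, with the word `strongly' omitted.

\section{Restriction to plane conics and cubics}

In this section $C\subset\bP^2_k$ is a smooth curve of degree $d=2$ or $3$, and
$$\sE=\sT_{\bP^2_k}(-1)|_C=\sO_C^3/\sO_C(-1).$$
This bundle has rank $2$ and degree $d$.

\begin{lemma}\label{cover}
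There is a finite morphism $f:C\to C$ and an exact sequence
$$0\longrightarrow\sM_1\longrightarrow f^*\sE\longrightarrow\sM_2\longrightarrow 0,$$
where $\sM_1$ and $\sM_2$ are line bundles, both of degree $(d/2)\deg f$.
\end{lemma}

\begin{proof}
As $\deg f^*\sE=d\deg f$, it is enough to find a line subbundle or a line bundle quotient of the stated degree.

Let $d=2$, and take $f={\rm id}$. A vector in $k^3$ representing a point $y\in C$ gives a section of $\sT_{\bP^2_k}(-1)$ whose zero scheme is the reduced point $y$. Hence $\sO_C(y)$ is a subbundle of $\sE$, and it has degree $1$.

Let $d=3$. Define $f$ by requiring that the tangent line at $y$ cut out the divisor $2y+f(y)$. In a group law on $C$ we have $f(y)=c-2y$ for a constant $c$. So $f$ is a morphism of degree $4$, in every characteristic \cite[III.6.2]{S}. The partial derivatives of the equation of $C$ have no common zero on $C$, and so define a surjection $\sO_C^3\to\sO_C(2)$. Its kernel at $y$ is the plane in $k^3$ lying over the tangent line at $y$. Since $f(y)$ lies on that line, the surjection kills $f^*\sO_C(-1)$. Therefore $\sO_C(2)$ is a quotient of $f^*\sE=\sO_C^3/f^*\sO_C(-1)$, and it has degree $6$.
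\end{proof}

\begin{lemma}\label{curve}
Let $U$ be a $GL(2)$-module of degree $a$. If a line bundle $\sL$ on $C$ has a nonzero map to $U(\sE)$, then $\deg\sL\leq ad/2$.
\end{lemma}

\begin{proof}
By Lemma~\ref{cover}, $f^*\sE$ has upper triangular transition matrices. By the Lie--Kolchin theorem, the upper triangular group preserves a full flag in $U$. Hence $f^*U(\sE)=U(f^*\sE)$ has a filtration whose quotients are line bundles $\sM_1^{b}\otimes\sM_2^{c}$ with $b+c=a$. Each of these has degree $(ad/2)\deg f$, and $f^*\sL$ has a nonzero map to one of them. Now divide by $\deg f$.
\end{proof}

\section{Main results}

Let $X\subset\bP^n_k$ be a smooth hypersurface of degree $d=2$ or $3$.

\begin{notation}\label{n2}
A \emph{frame} at $x\in X$ is a basis $v_1,\ldots,v_n$ of $\V_x=k^{n+1}/x$. For $i<j$, let $\Pi_{ij}\subset\bP^n_k$ be the plane through $x$ spanned by $v_i$ and $v_j$. We call the frame \emph{good} if all the schemes $X\cap\Pi_{ij}$ are smooth curves.
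\end{notation}

The frames at points of $X$ form a principal $GL(n)$-bundle over $X$, which is an irreducible variety. Each $\Pi_{ij}$ maps this variety onto the Grassmannian of planes, because every plane meets $X$. So, by Bertini's theorem, the good frames form a dense open subset. In particular there is a good frame at a general point of $X$.

\begin{proposition}\label{key}
Let $W$ be any $GL(n)$-module of degree $m$. If $\phi:\sL\to W(\V)|_X$ is a nonzero map from a line bundle on $X$, then $\deg\sL\leq md/n$.
\end{proposition}

\begin{proof}
Choose a point $x$ with $\phi_x\neq0$ and a good frame at $x$. The frame identifies the fibre of $W(\V)$ at $x$ with $W$. Let $w\in W$ span the image of $\phi_x$, and let $\nu$ be any weight in which $w$ has a nonzero component.

\smallskip
\noindent{\bf Claim}. For all $i<j$ we have
\begin{equation}\label{pair}
\deg\sL\leq(\nu_i+\nu_j)\,d/2.
\end{equation}

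The average of $\nu_i+\nu_j$ over all pairs $i<j$ is $2m/n$, so the claim implies the proposition.

\smallskip
\noindent{\it Proof of the claim}. To simplify notation let $(i,j)=(1,2)$, and put $C=X\cap\Pi_{12}$. Choose a basis $e_0,\ldots,e_n$ of $k^{n+1}$ such that $e_0$ represents $x$ and $e_l$ lifts $v_l$ for $l\geq1$. Along $C$ the subbundle $\sO(-1)$ of $\sO^{n+1}$ lies in the span of $e_0,e_1,e_2$. Hence
$$\V|_C=\sE\oplus\sO_Ce_3\oplus\cdots\oplus\sO_Ce_n,$$
where $\sE$ is the bundle of Section~3 and $v_1,v_2$ is a basis of $\sE_x$. This reduces the structure group of $\V|_C$ to the upper left block $GL(2)\subset GL(n)$, compatibly with the frame at $x$.

Let $W_a\subset W$ be the subspace on which ${\rm diag}(t,t,1,\ldots,1)$ acts as $t^a$. These matrices are central in $GL(2)$, so $W_a$ is a $GL(2)$-module of degree $a$. Therefore
$$W(\V)|_C=\bigoplus_aW_a(\sE),$$
and at $x$ this is the decomposition $W=\bigoplus_aW_a$. For $a=\nu_1+\nu_2$, the component $\sL|_C\to W_a(\sE)$ of $\phi|_C$ is nonzero at $x$. Since $C$ is a linear section of $X$, we have $\deg\sL=\deg\sL|_C$. The claim now follows from Lemma~\ref{curve}.
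\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Section~\ref{frob} we may ignore Frobenius pull backs. Let $m$ be the degree of $W$, and let $\sF\subset\W_\tau|_X$ be a subsheaf of rank $r>0$. The inclusion induces a nonzero map from the line bundle $\det\sF=(\wedge^r\sF)^{\vee\vee}$ to $(\wedge^rW)(\V)|_X$. Proposition~\ref{key}, applied to $\wedge^rW$, gives
$$\deg\sF\leq rmd/n.$$
By (\ref{slope}) this says that $\mu(\sF)\leq\mu(\W_\tau|_X)$, which proves (1).

For (2), suppose that $n\geq3$ and that equality holds. Choose a good frame at a point $x$ near which $\sF$ is a subbundle. The fibre of $\sF$ at $x$ becomes an $r$-dimensional subspace $W'\subset W$. Let $w$ span $\wedge^rW'$, and let $\nu$ be a weight occurring in $w$. By (\ref{pair}), each $\nu_i+\nu_j$ is at least $2rm/n$, which is the average of these numbers. So they are all equal, and since $n\geq3$ we get $\nu_1=\cdots=\nu_n$. Thus $w$ is fixed by the diagonal torus $T$ of $SL(n)$.

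Changing the frame by $g\in GL(n)$ replaces $w$ by $g^{-1}w$, and the new frame is good for $g$ in a dense open set. Hence $gTg^{-1}$ fixes $w$ for these $g$, and so for all $g$. Diagonalizable matrices are dense in $SL(n)$, so $SL(n)$ fixes $w$ and therefore preserves $W'$. The scalars also preserve $W'$, so it is a $GL(n)$-submodule. Irreducibility gives $r=\dim W$, which proves (2).
\end{proof}

The passage to higher degrees is the degeneration argument of Mehta and Ramanathan \cite{MR2}. It is especially short here, so we include it.

\begin{cor}\label{generic}
Let $\tau$ be irreducible, and let $\delta\geq2$. Then
\begin{enumerate}
\item $\W_\tau$ is strongly semistable on the generic hypersurface of degree $\delta$, and
\item $\W_\tau$, and any given iterated Frobenius pull back of it, is semistable on a general hypersurface of degree $\delta$.
\end{enumerate}
\end{cor}

\begin{proof}
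Let $Z\to S$ be the universal hypersurface of degree $\delta$, and let $Y$ be its generic fibre, a smooth variety over $k(S)$. Slope semistability is preserved by extension of the base field \cite{La} and is open in flat families \cite{Ma}. In view of Section~\ref{frob}, it therefore suffices to show that $\W_\tau|_Y$ is semistable.

Since $Z$ is a projective bundle over $\bP^n_k$, the group $\Pic Z$ is generated by the hyperplane classes of $\bP^n_k$ and $S$. So $\Pic Y$ is generated by $\sO_Y(1)$. Let $\sF\subset\W_\tau|_Y$ have rank $r>0$ and determinant $\sO_Y(t)$. Then $(\wedge^r\W_\tau)(-t)$ has a nonzero section on $Y$. By semicontinuity it has one on every hypersurface of degree $\delta$.

Write $\delta$ as a sum of $2$'s and $3$'s, and take a corresponding union of distinct smooth quadrics and cubics. This union is reduced, so the section is nonzero on some component, say of degree $d$. With $m$ the degree of $W$, Proposition~\ref{key} gives $td\leq rmd/n$. Hence $\mu(\sF)=t\delta/r\leq m\delta/n=\mu(\W_\tau|_Y)$.
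\end{proof}

\begin{remark}
The hypothesis $n\geq3$ in Theorem~\ref{main}(2) cannot be dropped, since on a smooth conic every vector bundle is a direct sum of line bundles.
\end{remark}

\end{document}
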